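\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\title[Sharp well-posedness for a concentrated nonlinearity]{Sharp well-posedness for the 1-D Dirac equation with concentrated nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which point nonlinearities $A(q)q\,\delta$, with $A$ Hermitian, give a globally well-posed 1-D Dirac equation in the operator domain: the map $z\mapsto z+\frac i2A(z)z$ must be bijective with locally Lipschitz inverse. No regularity of $A$ is presupposed. For data in $L^2$ we prove global existence without invertibility, and we find the sharp growth condition for uniqueness and continuity of the flow. Counterexamples show that neither $L^2$ hypothesis can be dropped. We apply the results to the Gesztesy--\v Seba, Soler and Thirring models.
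\end{abstract}

\maketitle

\section{Introduction.}

Nonlinear Dirac equations entered field theory with the models of Thirring, Soler and Gross--Neveu \cite{Th,So,GN}. In one dimension their Cauchy theory reaches down to the space of finite mass; see \cite{Ca} for the Thirring model. Nonlinearities acting at a single point have been studied mostly for the Schr\"odinger equation \cite{AT}, where global well-posedness in $L^2$ is now known in the cubic defocusing case \cite{HKV}.

The Dirac equation with a point nonlinearity was introduced by Cacciapuoti, Carlone, Noja and Posilicano \cite{CCNP}. After a translation and a rescaling we may put the interaction at the origin and take $\hbar=c=1$. Let $m\ge0$ and
\[
D_m=-i\sigma_1\frac d{dx}+m\sigma_3,\qquad
\sigma_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
Set $\cH=L^2(\R)\otimes\C^2$ and $\cH^1=H^1(\R\setminus\{0\})\otimes\C^2$. A spinor $\Psi\in\cH^1$ has a jump $[\Psi]=\Psi(0^+)-\Psi(0^-)$ and a \emph{charge} $q=\frac12(\Psi(0^+)+\Psi(0^-))$. Given a map $A$ from $\C^2$ to the Hermitian $2\times2$ matrices, put
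\[
N(z)=A(z)z,\qquad F(z)=z+\tfrac i2N(z),\qquad
\cD=\{\Psi\in\cH^1:\ i\sigma_1[\Psi]=N(q)\}.
\]
The Cauchy problem is
\begin{equation}\label{CP}
i\frac d{dt}\Psi=D_m\Psi+N(q)\,\delta,\qquad \Psi(0)=\Psi_\circ,\qquad t\ge0 .
\end{equation}
The main theorem of \cite{CCNP} gives a unique global solution for every $\Psi_\circ\in\cD$, provided $F$ is a $C^1$-diffeomorphism of $\R^4$. Later work treats the stability of solitary waves of this model \cite{BCCCNP}, a smoother coupling in one dimension \cite{KK}, and three dimensions \cite{Ko}. We know of no weakening of the hypothesis of \cite{CCNP}, of no converse, and of no result on \eqref{CP} for rough data.

Our main result is a characterization (see Theorem \ref{t:main} for the precise statement):

\medskip
\emph{For an arbitrary Hermitian $A$, problem \eqref{CP} is globally well-posed in $\cD$ if and only if $F$ is bijective and $F^{-1}$ is locally Lipschitz.}
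\medskip

If $N$ is continuous, existence and uniqueness alone force this condition. If $N$ is $C^1$, local existence alone forces it (Proposition \ref{p:C1}).

We then pass to arbitrary data in $\cH$. Global mass-conserving solutions exist whenever $N$ is continuous and the fibres of $F$ are totally disconnected, for instance finite (Theorem \ref{t:exist}). Without the condition on the fibres this is false (Proposition \ref{p:nonex}). Suppose next that $F^{-1}$ has Lipschitz constant $O(r^2\lambda(r))$ on the ball of radius $r$, with $\lambda\geq 1$ nondecreasing. For $m>0$, this bound guarantees well-posedness in $\cH$ exactly when
\[
\int^\infty\frac{dr}{r\lambda(r)}=\infty
\]
(Theorem \ref{t:L2}). In particular, the hypothesis of \cite{CCNP} does not imply uniqueness in $\cH$, whereas all the power nonlinearities of Section \ref{s:ex} which are well-posed in $\cD$ are also well-posed in $\cH$. This criterion is sharp as a growth condition. We do not claim that it is necessary for each individual $A$.

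The reduction of \eqref{CP} to an integral equation for the charge is taken from \cite{CCNP}, and the sufficiency part of the main theorem is a short variant of their argument. The work lies in the necessity part. A precedent is the characterization by Chitour, Marx and Mazanti \cite{CMM} of the set-valued boundary conditions for which the 1-D wave equation is well-posed in $L^p$. There, as here when $m=0$, the problem reduces to a pointwise relation between incoming and outgoing waves. For $m>0$ a memory term appears, and we handle it by a fixed point argument involving a solution and its time reversal. The use of rapidly oscillating paths to force a Lipschitz bound is familiar from the theory of superposition operators \cite{MM}. In Section \ref{s:L2} we use Osgood's uniqueness argument, and the idea of obtaining a lower semicontinuous selection from degree theory, which is known for implicit differential equations \cite{BG}.

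Section \ref{s:lin} collects the linear facts. Section \ref{s:main} contains the main theorem, Section \ref{s:L2} the $L^2$ theory and Section \ref{s:ex} the examples. Traces of finite mass solutions are treated in Appendix \ref{app}.

We use the following notation.
\begin{itemize}
\item The inner product $\langle\cdot,\cdot\rangle$ of $\C^2$ is antilinear in the first argument. The norms of $\C^2$ and $\cH$ are $|\cdot|$ and $\|\cdot\|$.
\item The factor $\C^2$ is omitted from spaces of functions of time. Functions in $H^1(0,T)$ are taken continuous.
\item Derivatives and degrees of maps on $\C^2$ refer to $\C^2\simeq\R^4$. The symbol $C$ denotes a positive constant which may vary.
\end{itemize}

\section{The Cauchy problem for the Dirac equation with a point source.}\label{s:lin}

Let $H$ be $D_m$ with domain $H^1(\R)\otimes\C^2$, and let $P_\pm=\frac12(1\pm\sigma_1)$. By \cite[Appendix A]{CCNP},
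\begin{equation}\label{free}
(e^{-itH}\Psi_\circ)(x)=P_+\Psi_\circ(x-t)+P_-\Psi_\circ(x+t)+\int_{x-t}^{x+t}K(x-y,t)\Psi_\circ(y)\,dy,
\end{equation}
where
\[
K(x,t)=-\frac m2\Big(i\sigma_3J_0(m\sqrt{t^2-x^2})+(t+x\sigma_1)\frac{J_1(m\sqrt{t^2-x^2})}{\sqrt{t^2-x^2}}\Big).
\]
The kernel $K$ is smooth on $\R^2$. We set
\[
(\cK\xi)(t)=\int_0^tK(0,t-s)\xi(s)\,ds,\qquad
K(0,t)=-\frac m2\big(i\sigma_3J_0(mt)+J_1(mt)\big).
\]
The operator $\cK$ maps $L^2(0,T)$ boundedly into $H^1(0,T)$.

For $x>0$, define the incoming and outgoing parts of $\Psi_\circ$ by
\[
U(x)=P_+\Psi_\circ(-x)+P_-\Psi_\circ(x),\qquad V(x)=P_+\Psi_\circ(x)+P_-\Psi_\circ(-x).
\]
The map $\Psi_\circ\mapsto(U,V)$ identifies $\cH$ with $L^2(\R_+)^2$ and $\cH^1$ with $H^1(\R_+)^2$. An element of $\cH^1$ belongs to $\cD$ and has charge $z$ if and only if
\begin{equation}\label{UV}
U(0)=F(z),\qquad V(0)=z-\tfrac i2N(z).
\end{equation}
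We call \emph{input} of $\Psi_\circ$ the value of \eqref{free} at $x=0$, namely
\begin{equation}\label{input}
f(t)=U(t)+\int_0^t\big(k_1(t,x)U(x)+k_2(t,x)V(x)\big)\,dx,
\end{equation}
with $k_1=K(x,t)P_++K(-x,t)P_-$ and $k_2=K(x,t)P_-+K(-x,t)P_+$. The input can be prescribed at will.

\begin{lemma}\label{l:input}
Let $T>0$.
\begin{enumerate}
\item[(a)] The map $\Psi_\circ\mapsto f$ is bounded from $\cH$ onto $L^2(0,T)$, and from $\cH^1$ into $H^1(0,T)$. If $\Psi_\circ\in\cD$ has charge $z$, then $f(0)=F(z)$.
\item[(b)] Let $z\in\C^2$. Every $f\in H^1(0,T)$ with $f(0)=F(z)$ is the input of some $\Psi_\circ^f\in\cD$ with charge $z$. The map $f\mapsto\Psi_\circ^f$ can be chosen affine, and continuous both from $L^2$ to $\cH$ and from $H^1$ to $\cH^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral in \eqref{input} vanishes at $t=0$, and is bounded in $H^1(0,T)$ by the $L^2$ norms of $U$ and $V$. For fixed $V$, \eqref{input} is a Volterra equation of the second kind for $U|_{(0,T)}$, so it is boundedly solvable in $L^2$ and in $H^1$. This gives (a). For (b), fix $V\in H^1(\R_+)$ as in \eqref{UV}, solve for $U$, and extend $U$ beyond $T$ by reflection and a cutoff.
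\end{proof}

Let $\mathcal S_T$ be the space of those $\Psi\in C([0,T];\cH)$ which solve $i\partial_t\Psi=D_m\Psi$ in the sense of distributions on $(\R\setminus\{0\})\times(0,T)$. The following $L^2$ version of \cite[Proposition 2.1]{CCNP} is proved in Appendix \ref{app}.

\begin{proposition}\label{p:lin}
\begin{enumerate}
\item[(a)] Each $\Psi\in\mathcal S_T$ has traces $\Psi(0^\pm,\cdot)\in L^2(0,T)$, which depend continuously on $\Psi$. We write $q$ for their mean, $\xi=i\sigma_1[\Psi]$ and $\Psi_\circ=\Psi(0)$.
\item[(b)] The map $\Psi\mapsto(\Psi_\circ,\xi)$ is an isomorphism of $\mathcal S_T$ onto $\cH\times L^2(0,T)$. If $f$ is the input of $\Psi_\circ$, then
\begin{equation}\label{lin}
q+\tfrac i2\xi=f-i\cK\xi,\qquad
\|\Psi(t)\|^2=\|\Psi_\circ\|^2+2\int_0^t\Im\langle q,\xi\rangle\,ds .
\end{equation}
\item[(c)] One has $\Psi\in C^1([0,T];\cH)$ if and only if $\Psi_\circ\in\cH^1$, $\xi\in H^1(0,T)$ and $\xi(0)=i\sigma_1[\Psi_\circ]$. In that case $\Psi\in C([0,T];\cH^1)$, $q\in H^1(0,T)$, and the traces are those of $\Psi(t)$ for every $t$.
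\end{enumerate}
\end{proposition}

\section{The Cauchy problem in the nonlinear domain.}\label{s:main}

A \emph{strong solution} on $[0,T]$ is a solution in the sense of \cite{CCNP}: $\Psi\in C^1([0,T];\cH)$, and for every $t$ one has $\Psi(t)\in\cD$ and \eqref{CP} holds. A \emph{weak solution} is an element of $\mathcal S_T$ with $\xi=N(q)$ almost everywhere.

Since $\langle z,N(z)\rangle$ is real, \eqref{lin} shows that every weak solution conserves the mass $\|\Psi(t)\|^2$. For the same reason,
\begin{equation}\label{pyth}
|F(z)|^2=|z|^2+\tfrac14|N(z)|^2,\qquad\text{so}\qquad |z|\le|F(z)|,\quad|N(z)|\le2|F(z)|.
\end{equation}
Set $\cM q=i\cK(N(q))$ and consider the \emph{charge equation}
\begin{equation}\label{Q}
F(q)+\cM q=f .
\end{equation}
Call a solution \emph{regular} if both $q$ and $F(q)$ are continuous and belong to $H^1(0,T)$. Applying Proposition \ref{p:lin} with $\xi=N(q)$, we obtain two correspondences:
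\begin{itemize}
\item weak solutions with datum $\Psi_\circ$ correspond bijectively to measurable solutions of \eqref{Q} with $F(q)\in L^2(0,T)$;
\item if $\Psi_\circ\in\cD$ has charge $z$, strong solutions correspond bijectively to regular solutions with $q(0)=z$.
\end{itemize}

By \eqref{pyth} and Gr\"onwall's inequality, solutions of \eqref{Q} satisfy
\begin{equation}\label{apriori}
\|F(q)\|_{L^p(0,T)}\le C_T\|f\|_{L^p(0,T)},\qquad p=2,\infty .
\end{equation}
The function $\cM q$ vanishes at $t=0$, and it is Lipschitz when $F(q)$ is bounded. There is thus a constant $\Lambda>0$, depending only on $m$, such that for $T\le1$
\begin{equation}\label{Lam}
\Lip(\cM q)\le\Lambda\|F(q)\|_\infty,\qquad
\Lip(\cM q)\le\Lambda\|f\|_\infty\ \text{ if $q$ solves \eqref{Q}}.
\end{equation}

We are interested in the following property.

\medskip\noindent
{\bf (P)} \emph{For all $T>0$, $z\in\C^2$ and $f\in H^1(0,T)$ with $f(0)=F(z)$, equation \eqref{Q} has exactly one regular solution $q_f$ with $q_f(0)=z$.}

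\begin{lemma}\label{l:suff}
If $F$ is bijective and $G=F^{-1}$ is locally Lipschitz, then {\rm(P)} holds. Moreover $f\mapsto N(q_f)$ is Lipschitz for the $L^2(0,T)$ norms on every set of inputs bounded in $H^1(0,T)$.
\end{lemma}

\begin{proof}
In terms of $a=F(q)$, equation \eqref{Q} reads
\begin{equation}\label{Qa}
a=f-i\cK(R(a)),\qquad R(a):=N(G(a))=-2i(a-G(a)).
\end{equation}
The map $R$ is locally Lipschitz and $|R(a)|\le2|a|$. Compose $R$ with the radial retraction onto a ball larger than the bound \eqref{apriori} for $p=\infty$. The new map is globally Lipschitz and obeys the same inequality, so the two equations have the same solutions. Picard iteration gives exactly one, and Gr\"onwall's inequality gives the Lipschitz dependence. By \eqref{Qa}, $a\in H^1$. Hence $q=G(a)\in H^1$ and $q(0)=G(f(0))=z$.
\end{proof}

The converse is the key step.

\begin{lemma}\label{l:nec}
Assume {\rm(P)} and at least one of the following:
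\begin{enumerate}
\item[(C1)] $N$ is continuous;
\item[(C2)] for fixed $T$ and $z$, the map $f\mapsto N(q_f)$ is continuous for the $L^2$ norms on every set of inputs bounded in $H^1$.
\end{enumerate}
Then $F$ is bijective and $F^{-1}$ is locally Lipschitz.
\end{lemma}

\begin{proof}
By a \emph{path} we mean a map $q$ from a compact interval to $\C^2$ such that $q$ and $F(q)$ are absolutely continuous. Let $\ell(q)$ and $\ell_F(q)$ be the lengths of $q$ and of $F(q)$. A path \emph{lies over} a set if $F(q)$ takes values in that set.

\smallskip
\emph{Step 1. Let $q_1,q_2,\dots$ be paths, each starting where the previous one ends, with $\sum\ell_F(q_n)<\infty$. Then $\sum\ell(q_n)<\infty$, and the concatenation, completed by its limit point, is a path.}

We may assume that no $q_n$ is constant. Parametrize $q_n$ by the arc length $\ell_F+\varepsilon_n\ell$, where $\varepsilon_n=2^{-n}/\ell(q_n)$. The concatenation $q$ is then locally Lipschitz on a bounded interval $[0,T)$, and $F(q)$ is $1$-Lipschitz. Therefore $f:=F(q)+\cM q$ extends to a Lipschitz function on $[0,T]$. By (P) there is a regular solution $q_f$ on $[0,T]$ starting at $q(0)$. It agrees with $q$ on each $[0,T']$, $T'<T$, by uniqueness. This proves the claim.

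\smallskip
\emph{Step 2. For all $z,p\in\C^2$ there is a path from $z$ to a point of $F^{-1}(p)$ with $\ell_F\le2|F(z)-p|$. In particular $F$ is onto.}

Let $d=|F(z)-p|>0$. Let $f$ be affine on $[0,T]$, going from $F(z)$ to $p$. By \eqref{Lam}, the curve $\cM q_f$ has length at most $d/4$ if $T$ is small. Then
\[
\ell_F(q_f)\le\tfrac54d,\qquad |F(q_f(T))-p|\le\tfrac14d .
\]
Repeat the construction from $q_f(T)$, and so on, stopping if $p$ is reached. The sum of the lengths $\ell_F$ is at most $\frac53d$, and Step 1 gives the required path.

\smallskip
Let $\Omega$ be the set of points with exactly one preimage under $F$. For $p\in\Omega$ denote the preimage by $z_p$. By \eqref{pyth}, $0\in\Omega$.

\smallskip
\emph{Step 3. The set $\Omega$ is closed.}

Let $p_n\in\Omega$ with $|p_n-p|\le2^{-n}$, and let $z,z'\in F^{-1}(p)$. Step 2 joins both $z$ and $z'$ to $z_{p_n}$. We obtain loops at $z$ passing through $z'$, with $\ell_F\le8\cdot2^{-n}$ and $\ell\ge2|z-z'|$. Step 1 forces $z=z'$.

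\smallskip
\emph{Step 4. For each $p\in\Omega$ there are $r,L>0$ such that $\ell(q)\le L\,\ell_F(q)$ for all paths lying over the ball $B(p,r)$.}

Otherwise there are paths $q_n$ over $B(p,2^{-n})$ with $\ell(q_n)>2^n\ell_F(q_n)$. After subdividing $q_n$ and keeping a suitable piece, we may also assume $\ell_F(q_n)\le2^{-n}$. Run through $q_n$ forth and back $k$ times, where $k$ is the least integer with $2k\,\ell(q_n)\ge1$. The resulting loop has $\ell\ge1$ and
\[
\ell_F=2(k-1)\ell_F(q_n)+2\ell_F(q_n)\le3\cdot2^{-n}.
\]
Joining its base point to $z_p$ by Step 2, we get a loop at $z_p$ with $\ell\ge1$ and $\ell_F\le7\cdot2^{-n}$. These loops contradict Step 1.

\smallskip
\emph{Step 5. The set $\Omega$ is open.}

Let $p\in\Omega$ and let $r,L$ be as in Step 4. Suppose
\[
F(z_1)=F(z_2)=p',\qquad 0<|p'-p|<r/20 .
\]
We show that $z_1=z_2$. The plan is to build a path from $z_2$ to $z_p$ whose time reversal has the same input as a given path from $z_p$ to $z_1$.

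Put $\rho=|p|+r$, and fix $T\le\frac12$ with $T\Lambda\rho\le r/40$. Step 2 gives a path $q_1$ from $z_p$ to $z_1$ with $\ell_F(q_1)\le r/10$. By Step 4 we can parametrize it on $[0,T]$ so that $q_1$ is Lipschitz and $\Lip F(q_1)\le r/(10T)$. Let $f_1=F(q_1)+\cM q_1$, and let
\[
X=\{f\in C[0,2T]:\ f(0)=p',\ \Lip f\le r/(5T)\}.
\]
This set is convex and compact. For $f\in X$ let $q_f$ be the regular solution on $[0,2T]$ starting at $z_2$. Since $\|f\|_\infty\le\rho$, \eqref{Lam} gives $\Lip(\cM q_f)\le\Lambda\rho$ and
\[
|F(q_f)-p|\le\frac r{20}+\frac{2r}5+2T\Lambda\rho\le\frac r2 .
\]
By Step 4, the functions $q_f$ are uniformly Lipschitz.

The map $f\mapsto N(q_f)$ is continuous from $X$ to $L^2(0,2T)$. Under (C2) this is immediate. Under (C1), if $f_n\to f$, every subsequence of $q_{f_n}$ has a uniformly convergent subsequence. The limit is a regular solution with input $f$, and hence equals $q_f$.

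For $t\in[0,T]$ define
\[
\check q_f(t)=q_f(2T-t),\qquad u_f(t)=f_1(t)-(\cM\check q_f)(t).
\]
Then $u_f(0)=p$, and \eqref{Lam} gives
\[
\Lip u_f\le\frac r{10T}+2\Lambda\rho,\qquad |u_f(T)-p'|\le2T\Lambda\rho .
\]
Let $v_f$ be the function on $[0,2T]$ which is affine from $p'$ to $u_f(T)$ on $[0,T]$, and equals $u_f(2T-t)$ on $[T,2T]$. Set $\Phi(f)=v_f+\cM q_f$. Then $\Phi(f)(0)=p'$ and
\[
\Lip\Phi(f)\le\frac r{10T}+3\Lambda\rho\le\frac r{5T}.
\]
Thus $\Phi$ maps $X$ continuously into itself, and by Schauder's theorem it has a fixed point $f$.

For this $f$, equation \eqref{Q} says that $F(q_f)=v_f$. Restricting to $[T,2T]$ and reversing time, we find
\[
F(\check q_f)+\cM\check q_f=f_1\quad\text{on }[0,T].
\]
Moreover $F(\check q_f(0))=p$, so $\check q_f(0)=z_p$. Uniqueness in (P) yields $\check q_f=q_1$. Hence $q_f(T)=z_1$ and $u_f(T)=p'$. It follows that $F(q_f)=v_f$ is constant on $[0,T]$. By Step 4 so is $q_f$, and therefore $z_2=z_1$.

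\smallskip
\emph{Conclusion.} Since $\Omega$ is nonempty, open and closed, $F$ is bijective. Let $p',p''\in B(p,r/5)$. The path from $z_{p'}$ to $z_{p''}$ given by Step 2 lies over $B(p,r)$. Step 4 then gives $|z_{p'}-z_{p''}|\le2L|p'-p''|$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{t:main}
Let $m\ge0$ and let $A$ be any map from $\C^2$ to the Hermitian $2\times2$ matrices. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $\Psi_\circ\in\cD$, problem \eqref{CP} has a unique strong solution on $[0,\infty)$. For each $T$, the map $\Psi_\circ\mapsto\Psi\in C([0,T];\cH)$ is continuous for the norm of $\cH$ on every $\cH^1$-bounded subset of $\cD$.
\item[(ii)] The map $N$ is continuous, and for every $\Psi_\circ\in\cD$ problem \eqref{CP} has a unique strong solution on $[0,\infty)$.
\item[(iii)] The map $F$ is bijective and $F^{-1}$ is locally Lipschitz.
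\end{enumerate}
When they hold, the dependence in {\rm(i)} is Lipschitz.
\end{theorem}

\begin{proof}
Assume (iii). Lemmas \ref{l:input}(a) and \ref{l:suff}, together with Proposition \ref{p:lin}, give (i) with Lipschitz dependence. By invariance of domain, the continuous bijection $F^{-1}$ is a homeomorphism. Hence $N$ is continuous and (ii) holds.

Assume (i) or (ii). Any strong solution on $[0,T]$ can be continued from $\Psi(T)\in\cD$ to a global one, so uniqueness also holds on bounded intervals. Lemma \ref{l:input}(b) now gives (P). Statement (ii) contains (C1). Statement (i) implies (C2), by Lemma \ref{l:input}(b) and Proposition \ref{p:lin}(a). In both cases Lemma \ref{l:nec} gives (iii).
\end{proof}

\begin{remark}
The substitution $\Psi(t)\mapsto\sigma_3\overline{\Psi(-t)}$ shows that well-posedness for $t\le0$ is equivalent to (iii) for the map $z\mapsto z-\frac i2N(z)$.
\end{remark}

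For differentiable nonlinearities, failure of the criterion already destroys local existence.

\begin{proposition}\label{p:C1}
Let $N$ be $C^1$. If $F$ is not a $C^1$-diffeomorphism, then some $\Psi_\circ\in\cD$ has no strong solution on any interval $[0,T]$.
\end{proposition}

\begin{proof}
The map $F$ is proper by \eqref{pyth}. By Hadamard's global inverse function theorem, $DF(z)$ is singular at some point $z$. Let $\nu\in\R^4$ be a unit vector orthogonal to its range, and set
\[
\mu(t)=t+\sup_{|w-z|\le\sqrt t}|DF(w)^{\top}\nu| .
\]
Then $\mu(t)\to0$ as $t\to0$. Choose disjoint intervals $I_n\subset(0,1/n)$ on which $\mu\le2^{-n}$, and a function $g\ge0$ supported on their union with $\|g\|_{L^2(I_n)}=2^{-n}$. Then $g\in L^2(0,1)$, but $g/\mu\notin L^2(0,T)$ for every $T>0$. Take the datum $\Psi_\circ^f$ with charge $z$ and input
\[
f(t)=F(z)+\nu\int_0^t\big(g(s)+\Lambda(|F(z)|+1)\big)\,ds .
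\]
A regular solution would satisfy $|q(t)-z|\le\sqrt t$ and $|F(q(t))|\le|F(z)|+1$ for small $t$. By \eqref{Q} and \eqref{Lam}, almost everywhere near $0$,
\[
g\le\nu\cdot\frac d{dt}F(q)\le\mu\,|\dot q| .
\]
This contradicts $\dot q\in L^2$.
\end{proof}

\section{The Cauchy problem for square integrable data.}\label{s:L2}

Existence of weak solutions does not require $F$ to be injective. We use Fryszkowski's selection theorem \cite{Fr}: \emph{a lower semicontinuous map from a compact metric space to the nonempty closed decomposable subsets of $L^1((0,T);\R^n)$ has a continuous selection.} A set is decomposable if, together with $\xi$ and $\xi'$, it contains $\xi1_E+\xi'1_{E^c}$ for every measurable $E$.

\begin{theorem}\label{t:exist}
Let $N$ be continuous, and let every fibre $F^{-1}(a)$ be totally disconnected. Then every $\Psi_\circ\in\cH$ has a weak solution on $[0,\infty)$, and $\|\Psi(t)\|=\|\Psi_\circ\|$.
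\end{theorem}

\begin{proof}
Call a bounded open set $O$ \emph{essential} for $a$ if $a\notin F(\partial O)$ and $\deg(F,O,a)\ne0$. Since $|z+\frac{i\tau}2N(z)|\ge|z|$ for $\tau\in[0,1]$, every ball $B(0,r)$ with $r>|a|$ is essential. Let $Z(a)$ be the set of points each of whose neighbourhoods contains a set essential for $a$. It is a closed subset of $F^{-1}(a)$.

Every essential $O$ meets $Z(a)$. Indeed, $F^{-1}(a)\cap O$ is compact and totally disconnected. It is therefore covered by finitely many disjoint open sets of arbitrarily small diameter, with closures in $O$ and boundaries missing the fibre. One of them is essential by additivity of the degree. Iterating, we get nested essential sets shrinking to a point of $Z(a)\cap O$.

A set essential for $a$ is essential for all nearby points. Thus $Z$ is lower semicontinuous with nonempty compact values, and so is $\Sigma(a)=N(Z(a))$. If $\xi\in\Sigma(a)$, then $|\xi|\le2|a|$, and $q=a-\frac i2\xi$ satisfies $F(q)=a$ and $N(q)=\xi$.

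Fix $T$, and let $c$ be a bound for $2|K(0,t)|$ on $[0,T]$. Let $\mu\geq0$ solve $\mu(t)=c\int_0^t(|f|+\mu)\,ds$. The set
\[
X=\{\cK\xi:\ |\xi|\le2(|f|+\mu)\text{ a.e.}\}
\]
is convex and compact in $C[0,T]$, and its elements satisfy $|w|\le\mu$. For $w\in X$ put
\[
\mathcal G(w)=\{\xi\in L^1(0,T):\ \xi(t)\in\Sigma(f(t)-iw(t))\text{ a.e.}\}.
\]
This set is closed and decomposable, and it is nonempty by measurable selection. Its elements satisfy $|\xi|\le2(|f|+\mu)$.

Let $w_n\to w$ and $\xi\in\mathcal G(w)$. Choose $\xi_n\in\mathcal G(w_n)$ pointwise nearest to $\xi$. Then $\xi_n\to\xi$ almost everywhere, and hence in $L^1$. So $\mathcal G$ is lower semicontinuous and has a continuous selection $s$.

By Schauder's theorem, $w\mapsto\cK s(w)$ has a fixed point $w\in X$. The function $q=f-iw-\frac i2s(w)$ solves \eqref{Q}. Restarting at the times $T,2T,\dots$ gives a global solution. Conservation of mass was noted in Section \ref{s:main}.
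\end{proof}

We turn to uniqueness. Let $\lambda:[0,\infty)\to[1,\infty)$ be nondecreasing. We write $A\in\mathcal A_\lambda$ if $F$ is bijective and $G=F^{-1}$ satisfies, for some $C$,
\begin{equation}\label{growth}
|G(a)-G(a')|\le C(1+r^2)\lambda(r)|a-a'|\qquad\text{whenever }|a|,|a'|\le r .
\end{equation}

\begin{theorem}\label{t:L2}
\begin{enumerate}
\item[(a)] Let $\int_1^\infty\frac{dr}{r\lambda(r)}=\infty$ and $A\in\mathcal A_\lambda$. Then every $\Psi_\circ\in\cH$ has a unique global weak solution. The map $\Psi_\circ\mapsto\Psi$ is continuous from $\cH$ to $C([0,T];\cH)$ for every $T$.
\item[(b)] Let $\int_1^\infty\frac{dr}{r\lambda(r)}<\infty$ and $m>0$. Then there is a smooth bounded $A\in\mathcal A_\lambda$, for which $F$ is a $C^\infty$-diffeomorphism, such that some $\Psi_\circ\in\cH$ has two distinct weak solutions. For this $A$, the flow on $\cD$ has no continuous extension to $\cH$.
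\end{enumerate}
\end{theorem}

\begin{proof}
(a) Existence follows from Theorem \ref{t:exist}, since $F$ is a homeomorphism. The map $R$ of \eqref{Qa} also satisfies \eqref{growth}. Let $a,\tilde a\in L^2(0,T)$ solve \eqref{Qa} with the same input, and put $r=\max(|a|,|\tilde a|)\in L^2(0,T)$. For $\varepsilon>0$ and a suitable $c>0$,
\[
|a(t)-\tilde a(t)|\le d(t):=\varepsilon+c\int_0^t|R(a)-R(\tilde a)|\,ds .
\]
Where $r\le1/d$, \eqref{growth} gives $|R(a)-R(\tilde a)|\le C(1+r^2)\lambda(1/d)\,d$. Where $r>1/d$, we have $|R(a)-R(\tilde a)|\le4r\le4r^2d$. Hence $\dot d\le C(1+r^2)\lambda(1/d)\,d$, and
\[
\int_\varepsilon^{d(T)}\frac{ds}{s\lambda(1/s)}\le C\int_0^T(1+r^2)\,dt .
\]
Unless $R(a)=R(\tilde a)$ almost everywhere, the left side diverges as $\varepsilon\to0$. So $a=\tilde a$.

Now let the data converge in $\cH$, so that $f_n\to f$ in $L^2$. By \eqref{apriori}, the functions $a_n-f_n$ are bounded in $H^1$. Any subsequence of $a_n$ therefore has a subsequence converging in $L^2$ to some $a$. Since $R$ is continuous with linear growth, $R(a_n)\to R(a)$ in $L^2$ along it, and $a$ solves \eqref{Qa}. By uniqueness the whole sequence converges. Proposition \ref{p:lin}(b) gives convergence of the solutions.

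\smallskip
(b) \emph{The nonlinearity.} For $n\ge1$ let $r_n=4^n$ and $w_n=1/(r_n\lambda(r_n))$. The hypothesis gives $\sum1/\lambda(r_n)<\infty$. Choose a smooth function $\vartheta:[0,\infty)\to[0,\frac14]$ such that
\begin{itemize}
\item $\vartheta=\frac14$ on $[0,r_1]$ and at every $r_n$;
\item $-1/w_n\le\vartheta'\le0$ on $[r_n,r_n+w_n]$;
\item $\vartheta=0$ on $[r_n+w_n,2r_n]$;
\item $0\le\vartheta'\le1/(4r_n)$ on $[2r_n,4r_n]$.
\end{itemize}
Since $r\vartheta'\le1$ everywhere, $h(r)=r\cos\vartheta(r)$ satisfies $h'\ge\cos\frac14-\sin\frac14>0$. Define a smooth bounded function $\alpha$ by $\alpha(h(r)^2)=2\tan\vartheta(r)$, and let
\[
A(z)=\operatorname{diag}\big(\alpha(|z_1|^2),0\big).
\]
Then $F$ is a smooth diffeomorphism, and with $\vartheta=\vartheta(|a_1|)$,
\[
G(a)=(e^{-i\vartheta}\cos\vartheta\;a_1,\ a_2),\qquad R(a)=(2e^{-i\vartheta}\sin\vartheta\;a_1,\ 0).
\]
Moreover $\|DG(a)\|\le1+|a_1||\vartheta'(|a_1|)|\le2+2|a|^2\lambda(|a|)$. Thus $A\in\mathcal A_\lambda$.

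\emph{The two solutions.} Let
\[
k(t)=m\,e^{-i/4}\sin\tfrac14\,\big(J_0(mt)-iJ_1(mt)\big),\qquad \mu=\tfrac12\Re k(0)>0 .
\]
For $n\ge2$ put $\tau_n=w_{n-1}/(\mu r_n)$ and $t_n=\sum_{j\ge n}\tau_j$. Define $\rho(t)=r_n$ for $t\in(t_{n+1},t_n]$. Then
\[
\int_0^{t_2}\rho^2\,dt=\frac4\mu\sum_{n\ge1}\frac1{\lambda(r_n)}<\infty .
\]
Let $d(t)=\int_0^tk(t-s)\rho(s)\,ds$ and $f=(\rho+d,0)$. Because $\vartheta(\rho)=\frac14$, the function $a=(\rho,0)$ solves \eqref{Qa} with this input.

Take $T=t_{n_0}$ so small that $\Re k\ge\mu$ and $|d|\le1$ on $[0,T]$. For $t\in(t_{n+1},t_n]$ with $n\ge n_0$,
\[
\Re d(t)\ge\mu\,r_{n+1}\tau_{n+1}=w_n,\qquad\text{so}\qquad r_n+w_n\le|f(t)|\le2r_n .
\]
Hence $R(f)=0$, and $a=f$ is a second solution of \eqref{Qa} on $[0,T]$. By Lemma \ref{l:input}, $f$ is the input of a datum $\Psi_\circ$ with $V=0$ and $U=0$ on $(T,\infty)$. This datum has two weak solutions, and both extend globally by Theorem \ref{t:exist}.

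\emph{No continuous extension.} Let $a$ be either solution. Choose $a_n\in C_c^\infty(0,T)$ converging to $a$ in $L^2$. The functions $f_n=a_n+i\cK(R(a_n))$ belong to $H^1$, vanish at $0$, and converge to $f$ in $L^2$. Take $V_n=0$, solve \eqref{input} for $U_n$ on $(0,T)$, and extend $U_n$ to $H^1(\R_+)$ with $\|U_n\|_{L^2(T,\infty)}\le1/n$. The resulting data lie in $\cD$ and converge to $\Psi_\circ$. Their strong solutions have $\xi_n=R(a_n)\to R(a)$, so they converge to the chosen weak solution. Thus two different limits occur.
\end{proof}

\begin{remark}
If $m=0$, then $\cK=0$, and the conclusion of (a) holds whenever $F$ is a homeomorphism. The obstruction in (b) is caused by the mass.
\end{remark}

Finally, the condition on the fibres in Theorem \ref{t:exist} cannot be omitted.

\begin{proposition}\label{p:nonex}
Let $m>0$. There are a Hermitian $A$, with $N$ locally Lipschitz, and a datum $\Psi_\circ\in\cH$ which has no weak solution on any interval $[0,T]$.
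\end{proposition}

\begin{proof}
For $z_2\ne0$ set
\[
E(z)=\begin{cases}(1-|z_1|)\,z_2/|z_2|,&|z_1|\le1,\\ i(|z_1|-1)\,z_1/|z_1|,&|z_1|\ge1,\end{cases}
\qquad \chi=\min(1,|z_2|^2),
\]
and
\[
F(z)=\Big((1-\chi)z_1+\chi E,\ \ z_2\Big[1+\frac{\Re(\bar z_1(z_1-E))}{\max(1,|z_2|^2)}\Big]\Big).
\]
Put $F(z)=z$ for $z_2=0$. Then $F$ is locally Lipschitz and $\Re\langle z,F(z)\rangle=|z|^2$. So $N=-2i(F-z)$ has $\langle z,N\rangle$ real and $N(0)=0$. It equals $A(z)z$ for the Hermitian matrix
\[
A(z)=|z|^{-2}(Nz^*+zN^*)-|z|^{-4}\langle z,N\rangle zz^*,\qquad A(0)=0 .
\]

Suppose $a=F(z)$ satisfies $|a_1|\le\frac12$ and $|a_2|\ge5$. Since $|a_1|\ge(|z_1|-1)/\sqrt2$, we have $|z_1|\le2$. The square bracket then lies in $[\frac78,5]$. Consequently
\begin{equation}\label{fib}
|z_2|\ge1,\qquad z_2/|z_2|=a_2/|a_2|,\qquad a_1=E(z).
\end{equation}

Let $\epsilon_j(t)$ be the binary digits of $t\in(0,1)$, and let $\eta(t)=\sum_{n\ge1}2^{-n}\epsilon_{2n}(t)$. On a dyadic interval of length $4^{-n}$, the function $\eta$ is uniformly distributed over an interval of length $2^{-n}$. It therefore agrees with an $L$-Lipschitz function on a set of measure at most $L2^{-n}$, for every $n$. So $\eta$ agrees with a locally Lipschitz function only on a null set.

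Take a datum with input $f=(0,6+i\eta)$ on $(0,1)$, and suppose that $q$ solves \eqref{Q} on some $[0,T]$. By \eqref{apriori}, $q$ and $a=F(q)$ are bounded. Hence $w=a-f=2\cK(q-a)$ is Lipschitz, $w(0)=0$, and
\begin{equation}\label{w}
\dot w_1=-im(q_1-w_1)+O(t)\qquad\text{a.e.}
\end{equation}
For small $T$ we have $|w|\le\frac12$, and \eqref{fib} applies.

At times when $|q_1|<1$, the number $w_1=a_1$ is a positive multiple of $a_2$. Then $\Re w_1>0$ and
\[
\eta=(6+\Re w_2)\frac{\Im w_1}{\Re w_1}-\Im w_2 .
\]
The right side is locally Lipschitz on the open set $\{\Re w_1>0\}$, so these times form a null set. Thus $|q_1|\ge1$ almost everywhere.

Where $w_1\ne0$, \eqref{fib} now gives $q_1=-i(1+|w_1|)w_1/|w_1|$, and \eqref{w} gives $\frac d{dt}|w_1|\le-m+O(t)$. Hence $w_1\equiv0$ near $t=0$. But then \eqref{w} yields $q_1=O(t)$, contradicting $|q_1|\ge1$.
\end{proof}

\section{Examples.}\label{s:ex}

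Let $M$ be one of the matrices $\frac12(1\pm\sigma_3)$, $1$, $\sigma_3$. Put $\phi(z)=\langle z,Mz\rangle$ and
\[
A(z)=\alpha(\phi(z))M,\qquad \alpha(s)=\kappa|s|^k\ \text{ or }\ \kappa\sgn(s)|s|^k ,
\]
where $\kappa$ and $k$ are real and nonzero, and $\alpha(0)=0$. As observed in \cite[Section 4]{CCNP}, $\phi(F(z))=h(\phi(z))$ with $h(s)=s(1+\alpha(s)^2/4)$.

For $k>-\frac12$ we have $h'=1+(2k+1)\alpha^2/4\ge1$ on $s\neq0$. Then $F$ is bijective, with
\[
G(a)=\big(1+\tfrac i2\alpha(s)M\big)^{-1}a,\qquad s=h^{-1}(\phi(a)).
\]
Differentiating where $\phi(a)\ne0$, we get
\begin{equation}\label{DG}
\|DG(a)\|\le1+\frac{|Ma|^2\,|\alpha'(s)|}{(1+\alpha(s)^2/4)\,h'(s)} .
\end{equation}

\subsection{Gesztesy--\v Seba and Kerr models.}
Let $M=\frac12(1\pm\sigma_3)$, which gives the nonlinear versions of the models of \cite{GS}, or let $M=1$. Here $|Ma|^2=h(s)$. The right side of \eqref{DG} equals $1+|k\alpha|/h'$, which is bounded. Also $|G(a)-a|\le|Ma|$, so $G$ is continuous, and hence globally Lipschitz.

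The problem is therefore well-posed in $\cD$ and in $\cH$ for all $k>-\frac12$. This includes the range $-\frac12<k<0$, where $N$ is not even locally Lipschitz. For $k\le-\frac12$, $N$ is discontinuous and statement (i) of Theorem \ref{t:main} fails. The range is thus exact.

\subsection{Soler models.}
Let $M=\sigma_3$. For $k\ge1$, \eqref{DG} gives $\|DG(a)\|\le C(1+|a|^2)$, which is \eqref{growth} with $\lambda=1$. These models, among them the Gross--Neveu case $\alpha(s)=\kappa s$, are globally well-posed in $\cD$ and in $\cH$. For $k<0$, $N$ is discontinuous and (i) fails.

For $0<k<1$, a range included in the spectral analysis of \cite{BCCCNP}, $F$ is a homeomorphism and global weak solutions exist. Strong solutions, however, may fail to exist even locally. Choose $\frac12<\beta<1$ with $k\beta\le\frac12$, and take the datum with charge $(1,1)$ and input $f=(1+t^\beta,1)$. A regular solution would have $F(q)=f+O(t)$. Then $\phi(q)\sim2t^\beta$, so $|N(q)|\ge ct^{k\beta}$ with $c>0$. This is impossible, since $N(q)\in H^1$ vanishes at $t=0$ and is therefore $o(\sqrt t)$.

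\subsection{The Thirring model.}
Write $z=(u,v)$ in an orthonormal eigenbasis of $\sigma_1$, and let $A=2\operatorname{diag}(|v|^2,|u|^2)$ in that basis. Then
\[
F(u,v)=\big((1+i|v|^2)u,\ (1+i|u|^2)v\big).
\]
The choices $(|u|^2,|v|^2)=(2,\frac12)$ and $(\frac12,2)$ give images with the same moduli. After adjusting the phases, they show that $F$ is not injective. By Proposition \ref{p:C1}, some data in $\cD$ have no local strong solution.

On the other hand, if $F(u,v)=(a_1,a_2)$, then $I=|v|^2$ solves the quintic equation
\[
I\big((1+I^2)^2+|a_1|^4\big)=|a_2|^2(1+I^2)^2,
\]
and $I$ determines $(u,v)$. The fibres are finite, so every datum in $\cH$ has a global mass-conserving weak solution.

\appendix
\section{Traces and regularity for the linear evolution.}\label{app}

\begin{proof}[Proof of Proposition \ref{p:lin}]
(a) Away from the origin, $(\partial_t\pm\partial_x)P_\pm\Psi=-imP_\pm\sigma_3\Psi$. Integrating along characteristics, for almost every $x>0$ and $t\in(0,T)$ we get
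\begin{align*}
P_+\Psi(x,t)&=P_+\Psi(x+T-t,T)+im\int_t^TP_+\sigma_3\Psi(x+s-t,s)\,ds,\\
P_-\Psi(x,t)&=P_-\Psi(x+t,0)-im\int_0^tP_-\sigma_3\Psi(x+t-s,s)\,ds .
\end{align*}
By Minkowski's inequality and the continuity of translations, the right sides are continuous functions of $x\in[0,\infty)$ with values in $L^2(0,T)$. Their norms are at most $(1+mT)\sup_s\|\Psi(s)\|$. The half-line $x<0$ is treated in the same way.

(b) By (a), $\Psi$ solves $i\partial_t\Psi=D_m\Psi+\xi\delta$ on $\R\times(0,T)$. Duhamel's formula in $H^{-1}(\R)$, together with \eqref{free}, gives
\[
\Psi(x,t)=(e^{-itH}\Psi_\circ)(x)-i\,1_{\{|x|<t\}}\Big(P_{\sgn x}\,\xi(t-|x|)+\int_0^{t-|x|}K(x,t-s)\xi(s)\,ds\Big).
\]
Conversely, for any $(\Psi_\circ,\xi)\in\cH\times L^2(0,T)$ this formula defines an element of $\mathcal S_T$, with norm at most $\|\Psi_\circ\|+C_T\|\xi\|_{L^2}$. Its traces are
\[
\Psi(0^\pm,\cdot)=f-iP_\pm\xi-i\cK\xi .
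\]
This proves the isomorphism and the first identity in \eqref{lin}. The second identity is proved after (c).

(c) Let $\Psi\in\mathcal S_T\cap C^1([0,T];\cH)$. Away from the origin $\partial_x\Psi=-\sigma_1(\dot\Psi+im\sigma_3\Psi)$, so $\Psi\in C([0,T];\cH^1)$. Moreover $\dot\Psi\in\mathcal S_T$. Taking traces in $\Psi(t)=\Psi_\circ+\int_0^t\dot\Psi\,ds$ shows that $q,\xi\in H^1(0,T)$, with the stated initial value.

Conversely, let $\Psi_\circ$ and $\xi$ be as in (c). Let $\Phi\in\mathcal S_T$ have source $\dot\xi$ and initial value $-iD_m\Psi_\circ$, the derivative being taken on each half-line. Then $\Psi_\circ+\int_0^t\Phi\,ds$ belongs to $\mathcal S_T\cap C^1([0,T];\cH)$, and has initial value $\Psi_\circ$ and source $\xi$. By (b) it equals $\Psi$.

For such $C^1$ solutions, integration by parts gives
\[
\frac d{dt}\|\Psi\|^2=2\Re\langle q,\sigma_1[\Psi]\rangle=2\Im\langle q,\xi\rangle .
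\]
The second identity in \eqref{lin} follows in general by approximating $\Psi_\circ$ with elements of $C_c^\infty(\R\setminus\{0\})$ and $\xi$ with elements of $C_c^\infty(0,T)$.
\end{proof}

\end{document}
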